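\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\FT}{\mathscr F}
\newcommand{\calS}{\mathscr S}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Rough changes of variables]{Rough changes of variables in
modulation and Wiener amalgam spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beurling--Helson type theorems for the spaces $M^{p,q}$, $W^{p,q}$ and
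$\FT L^q$ are studied for changes of variables which are only measurable.
For $q<2$ we prove that local boundedness forces the map to be locally
affine on an open set of full measure. For $q>2$ the same holds for
injective maps and for almost everywhere differentiable maps, but it is
false in general: for $2<q<\infty$ there are counterexamples with any
modulus of continuity weaker than the Lipschitz one, and for $q=\infty$
with any H\"older exponent below one. We determine exactly which sets of
derivatives can occur on $\FT L^q$, $1<q<\infty$, $q\ne2$. Finally, we show
that a $C^1$ diffeomorphism induces an automorphism of $M^{p,2}$, $p\ne2$,
if and only if it is affine near infinity.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find out what remains of the Beurling--Helson
property of modulation spaces $M^{p,q}$, Wiener amalgam spaces $W^{p,q}$
and Fourier Lebesgue spaces $\FT L^q$ when the change of variables
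$\psi^*f=f\circ\psi$ is not assumed to be smooth. We also treat the
exponents $q=2$ and $q=\infty$.

By the theorem of Beurling and Helson \cite{BH}, only affine maps act on
$\FT L^1$. For $1<q<\infty$, $q\ne2$, Lebedev and Olevskii \cite{LO94}
proved the same on $\FT L^q$ for maps of class $C^1$, and Okoudjou
\cite{Ok} extended this to $M^{p,q}$. Ruzhansky, Sugimoto, Toft and Tomita
\cite[Theorem 2.4]{RSTT} showed that a $C^1$ map is affine as soon as
$\psi^*$ is locally bounded on one of $M^{p,q}$, $W^{p,q}$, $\FT L^q$, with
$2\ne q<\infty$. They also showed that certain piecewise linear maps act on
these spaces \cite[Theorem 2.8]{RSTT}. Thus piecewise affinity is the most
that one can expect without smoothness. Recent work deals with weighted
spaces \cite{AFG} and with quantitative results for $q=1$
\cite{Le12,Sa}, including Ohrysko's proof of Kahane's conjecture \cite{Oh}.

The closest earlier result for rough maps is due to Lebedev and Olevskii
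\cite{LO06}. If $\phi:\Rn\to[0,2\pi)$ is measurable and the functions
$e^{ik\phi}$, $k\in\Z$, are uniformly bounded Fourier multipliers on $L^q$,
$q\ne2$, then $\phi$ is linear on the domains complementary to a closed
null set, and its gradient takes finitely many values. This essentially
covers the case where $\psi^*$ is an \emph{automorphism} of $\FT L^q$, since
multiplication by $e^{i\lambda\cdot\psi}$ is then conjugate to a
modulation. If $\psi^*$ is merely bounded, what one gets directly is a
uniform local bound for $e^{i\lambda\cdot\psi}$ in $\FT L^q$. Such a bound
is empty for $q>2$. For $1<q<2$ it is satisfied by some $C^1$ functions
which are linear on no interval (see \cite{LO94,Le10}).

We assume neither smoothness nor invertibility, and the answer turns out
to depend on the sign of $q-2$. In Theorem \ref{TH:main} we prove piecewise
affinity for $q<2$ with no further hypothesis. For $q>2$ we prove it
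wherever $\psi$ is injective or approximately differentiable. Theorem
\ref{TH:example} shows that for $q>2$ some such hypothesis is necessary.
For finite $q$ it shows that the Lipschitz class is the exact threshold
among moduli of continuity.

In contrast with the invertible case, the derivative may take infinitely
many values. Theorem \ref{TH:count} gives a necessary and sufficient
condition on the set of these values. As a consequence, the conclusion of
\cite[Theorem 2.4]{RSTT} holds for all $q\ne2$ when $\psi$ is only
differentiable outside a set of $(n-1)$-dimensional measure zero. For $q=2$
there is no local rigidity, but Theorem \ref{TH:infty} shows that
$M^{p,2}$, $p\ne2$, has a Beurling--Helson property at infinity.

The results are stated in Section 2, and notation is collected in
Section 3. The rigidity statements are proved in Section 4. In Section 5
we construct the counterexamples, which come from maps of the circle.

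\section{Results}

Throughout, $\psi:\Rn\to\Rn$ is measurable. We call $\psi^*$ \emph{bounded}
on a space $X$ if $\|\psi^*f\|_X\le C\|f\|_X$ for $f\in\calS$. We call it
\emph{locally bounded on $\FT L^q$} if for every open ball $B$ there is a
constant $C_B$ such that
\begin{equation}\label{EQ:loc}
\Big|\int f(\psi(x))\overline{g(x)}\,dx\Big|
\le C_B\|f\|_{\FT L^q}\|g\|_{\FT L^{q'}},\qquad f,g\in C_0^\infty(B).
\end{equation}
By \cite[Theorem 2.1]{RSTT}, this is the same as local boundedness on
$M^{p,q}$ or on $W^{p,q}$, for any $1\le p\le\infty$. It follows from
boundedness on any of the three spaces. It also follows from the
corresponding conditions (iii) and (iv) of \cite[Theorem 2.4]{RSTT} on the
canonical transform $\FT^{-1}\psi^*\FT$.

Let $\Omega$ be the open set of points having a neighbourhood on which
$\psi$ agrees almost everywhere with an affine map.

\begin{thm}\label{TH:main}
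Let $1\le q\le\infty$, $q\ne2$, and let $\psi^*$ be locally bounded on
$\FT L^q$.
\begin{itemize}
\item[(i)] If $q<2$, then $\Omega$ has full measure.
\item[(ii)] Let $q>2$ and let $E$ be measurable. If $\psi$ is injective on
$E$, or approximately differentiable at each point of $E$, then
$|E\setminus\Omega|=0$.
\item[(iii)] If $q\in\{1,\infty\}$ and $\Omega\ne\emptyset$, then $\psi$
agrees almost everywhere with a single affine map.
\end{itemize}
\end{thm}

The case $q=1$ is classical. For $q>1$ the affine pieces are invertible
(Proposition \ref{PR:blow}). Hence, for $q>2$, the set $\Omega$ has full
measure if and only if almost all of $\Rn$ is covered by countably many
measurable sets on which $\psi$ is injective. Part (ii) applies with $E$ of
full measure to all locally Lipschitz maps, and this is optimal:

\begin{thm}\label{TH:example}
Let $n\ge1$.
\begin{itemize}
\item[(i)] Let $\omega$ be a positive function such that
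$\omega(t)/t\to\infty$ as $t\to0+$. There is a continuous map $\psi$, affine
on no set of positive measure, such that
$|\psi(x)-\psi(y)|\le\omega(|x-y|)$ whenever $|x-y|$ is small, and $\psi^*$
is bounded on $\FT L^q$ and on $W^{p,q}$ for all $1\le p\le\infty$,
$2\le q<\infty$.
\item[(ii)] There is a map $\psi$, affine on no set of positive measure and
locally H\"older continuous of every order $\alpha<1$, such that $\psi^*$ is
bounded on $\FT L^q$ and on $W^{p,q}$ for all $1\le p\le\infty$,
$2\le q\le\infty$.
\end{itemize}
In both cases $\psi^*$ is therefore locally bounded on the corresponding
spaces $M^{p,q}$.
\end{thm}

Next we describe the possible derivatives. We write $D\psi(x)$ for the
approximate derivative. We let $\calA_B$ be the set of all matrices
$D\psi(x)$ such that $x\in B$, $\psi(x)\in B$ and $D\psi(x)$ exists.

\begin{thm}\label{TH:count}
Let $1<q<\infty$, $q\ne2$, and $1/r=|1/q-1/2|$.
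\begin{itemize}
\item[(i)] If \eqref{EQ:loc} holds, then the elements of $\calA_B$ are
invertible and
\begin{equation}\label{EQ:count}
\sum_{A\in\calA_B}|\det A|^{-r/q'}\le C_B^{\,r}.
\end{equation}
\item[(ii)] Conversely, let $\calA$ be a set of invertible matrices such
that $\sum_{A\in\calA}|\det A|^{-r/q'}<\infty$. Then there is a map $\psi$
with $\calA\subset\calA_{B(0,1)}$ such that $\psi^*$ is bounded on
$\FT L^q$, and on $M^{p,q}$ and $W^{p,q}$ for all $1\le p\le\infty$.
\end{itemize}
\end{thm}

If $\psi^*$ is bounded on $\FT L^q$, then \eqref{EQ:count} holds for the
whole range of $D\psi$, with the operator norm in place of $C_B$. Since
\eqref{EQ:count} involves every point of differentiability, we obtain:

\begin{cor}\label{COR:diff}
Let $1\le q\le\infty$, $q\ne2$, and let $\psi^*$ be locally bounded on
$\FT L^q$. If $\psi$ is differentiable outside a set of
$(n-1)$-dimensional Hausdorff measure zero, then $\psi$ agrees almost
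everywhere with an affine map.
\end{cor}

For $1<q<\infty$ the exceptional set cannot be a hyperplane, as the map
$(|x_1|,x_2,\dots,x_n)$ shows.

Our last result is global. We call $\psi$ \emph{proper} if
$|\psi(x)|\to\infty$ as $|x|\to\infty$. We call it \emph{affine near
infinity} if it is affine on each component of the complement of some
closed ball.

\begin{thm}\label{TH:infty}
Let $1\le p\le\infty$.
\begin{itemize}
\item[(i)] Let $1<q<\infty$ and $q\ne p$. Assume that $\psi$ is proper and
that $\psi^*$ is bounded on $M^{p,q}$. Then for each $M>0$ there is a ball
outside of which $D\psi$ takes only finitely many values $A$ with
$|\det A|\le M$.
\item[(ii)] Let $p\ne2$ and $\psi\in C^1$. Assume that $D\psi$ is bounded,
or that $\psi$ is proper and $\det D\psi$ is bounded. Then $\psi^*$ is
bounded on $M^{p,2}$ if and only if $\psi$ is a diffeomorphism of $\Rn$
which is affine near infinity.
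\item[(iii)] Let $p\ne2$ and let $\psi$ be any $C^1$ diffeomorphism of
$\Rn$. Then $\psi^*$ and $(\psi^{-1})^*$ are both bounded on $M^{p,2}$ if
and only if $\psi$ is affine near infinity.
\end{itemize}
\end{thm}

There is no such result for $W^{p,2}$. Its norm is equivalent to the
$L^p_x$ norm of $\|f\|_{L^2(B(x,1))}$, so every bi-Lipschitz homeomorphism
of $\Rn$ acts on it.

\begin{rem}
We do not determine the critical modulus of continuity for $q=\infty$. Nor
do we describe the maps with unbounded Jacobian which act on $M^{p,2}$.
Such maps need not be affine anywhere. For example, if $n=1$ and
$2<p<\infty$, then H\"older's inequality gives
\[
\|f\circ\sinh\|_{L^2}^2=\int|f(y)|^2(1+y^2)^{-1/2}\,dy
\le C\|f\|_{W^{p,2}}^2,
\]
while $L^2\subset M^{p,2}\subset W^{p,2}$.
\end{rem}

\section{Preliminaries}

We write $e(t)=e^{2\pi it}$,
$\FT f(\xi)=\widehat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$,
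$\|f\|_{\FT L^q}=\|\widehat f\|_{L^q}$ and $1/q+1/q'=1$. The indicator
function of $E$ is $1_E$. For a window $\varphi\in\calS\setminus0$ let
\[
V_\varphi f(x,\xi)=\int f(t)\overline{\varphi(t-x)}e(-t\cdot\xi)\,dt,
\]
and
\[
\|f\|_{M^{p,q}}=\big\|\|V_\varphi f\|_{L^p_x}\big\|_{L^q_\xi},\qquad
\|f\|_{W^{p,q}}=\big\|\|V_\varphi f\|_{L^q_\xi}\big\|_{L^p_x}.
\]
We use the following standard facts (see \cite{Gr} and \cite{RSTT}).
Different windows give equivalent norms, and
$|\langle f,g\rangle|\le C\|f\|_{M^{p,q}}\|g\|_{M^{p',q'}}$. Both spaces are
invariant under invertible affine maps, and under multiplication by smooth
functions which are bounded together with all derivatives. On distributions
supported in a fixed ball, the norms of $M^{p,q}$, $W^{p,q}$ and $\FT L^q$
are equivalent.

The map $\psi$ is \emph{approximately differentiable} at $x$, with
$D\psi(x)=A$, if $\delta^{-1}(\psi(x+\delta u)-\psi(x))\to Au$ in measure on
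bounded sets of $u$ as $\delta\to0+$. If this holds at each point of a set
$E$ of positive measure, then $\psi$ coincides with a $C^1$ map on a subset
of $E$ of positive measure \cite[3.1.8, 3.1.16]{Fed}.

The \emph{mean} of a function of $\lambda\in\Rn$ is the limit of its
averages over $[-T,T]^n$ as $T\to\infty$. If $\mu$ is a finite complex
measure and $v$ is a measurable map into $\Rn$, dominated convergence shows
that
\begin{equation}\label{EQ:mean}
\text{the mean of }\int e(\lambda\cdot v)\,d\mu\text{ equals }\mu\{v=0\}.
\end{equation}

\section{Proofs of the rigidity results, and some remarks}

We begin by rescaling $\psi$ at several points simultaneously, in the
spirit of de Leeuw's restriction theorem \cite{dL}.

\begin{prop}\label{PR:blow}
Let $1\le q\le\infty$ and let $\psi^*$ be locally bounded on $\FT L^q$.
Assume that $A_i=D\psi(x_i)$ exists for $i=1,\dots,m$, and put
$y_i=\psi(x_i)$. Consider the inequality
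\begin{equation}\label{EQ:vector}
\Big|\sum_i\int f_i(A_iu)\overline{g_i(u)}\,du\Big|
\le C\|(\widehat f_i)\|_{L^q(\ell^a)}\|(\widehat g_i)\|_{L^{q'}(\ell^b)},
\qquad f_i,g_i\in C_0^\infty.
\end{equation}
\begin{itemize}
\item[(i)] If all $x_i,y_i$ lie in $B$, then \eqref{EQ:vector} holds with
$C=C_B$. Here $(a,b)=(2,1)$ if $q\le2$, and $(a,b)=(1,2)$ if $q\ge2$.
\item[(ii)] If $\psi^*$ is bounded on $M^{p,q}$, and $|x_i-x_j|\ge1$,
$|y_i-y_j|\ge1$ for $i\ne j$, then \eqref{EQ:vector} holds with
$(a,b)=(p,p')$ and with $C$ independent of $m$ and of the points.
\item[(iii)] If $q>1$, then each $A_i$ is invertible.
\end{itemize}
\end{prop}

\begin{proof}
Let $\ep_i$ be independent random signs, and put
\[
f^\delta=\sum_i\ep_if_i\Big(\frac{\cdot-y_i}\delta\Big),\qquad
g^\delta=\sum_i\ep_ig_i\Big(\frac{\cdot-x_i}\delta\Big).
\]
Then
\[
\delta^{-n}\,\mathbb E\langle\psi^*f^\delta,g^\delta\rangle
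=\sum_i\int f_i\Big(\frac{\psi(x_i+\delta u)-y_i}\delta\Big)
\overline{g_i(u)}\,du.
\]
As $\delta\to0$, this tends to the sum in \eqref{EQ:vector}.

(i) We have
\[
\|f^\delta\|_{\FT L^q}=\delta^{n/q'}
\Big\|\sum_i\ep_ie(-y_i\cdot\xi/\delta)\widehat f_i(\xi)\Big\|_{L^q}.
\]
The last norm is always at most $\|(\widehat f_i)\|_{L^q(\ell^1)}$. If
$q\le2$, its expectation is at most $\|(\widehat f_i)\|_{L^q(\ell^2)}$, by
Jensen's inequality and orthogonality. The same bounds hold for $g^\delta$
with $q$ and $q'$ interchanged. Now apply \eqref{EQ:loc}.

(ii) Take $\varphi\in C_0^\infty(B(0,1/4))$. For small $\delta$, the
short-time Fourier transform of the $i$-th term of $f^\delta$ vanishes
unless $|x-y_i|<1/2$. Its modulus at $(x,\xi/\delta)$ is
\begin{multline*}
\delta^n\Big|\int f_i(u)\overline{\varphi(y_i-x+\delta u)}e(-u\cdot\xi)\,du\Big|\\
=\delta^n\Big(|\varphi(y_i-x)||\widehat f_i(\xi)|
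+O\big(\delta(1+|\xi|)^{-n-1}\big)\Big).
\end{multline*}
The supports in $x$ are disjoint. Hence, for every choice of signs,
\[
\delta^{-n/q'}\|f^\delta\|_{M^{p,q}}\to
\|\varphi\|_{L^p}\|(\widehat f_i)\|_{L^q(\ell^p)}.
\]
The norm of $g^\delta$ in $M^{p',q'}$ is treated in the same way, and (ii)
follows.

(iii) Use (i) with $m=1$. If $A_1$ is singular, choose orthonormal
coordinates $(v_1,v')$ in which its range lies in $\{v_1=0\}$. Take
$f_1(v)=h(v_1/\tau,v')$ and $g_1=h$, where $0\le h\in C_0^\infty$ and
$h(0)>0$. The left side of \eqref{EQ:vector} is positive and independent of
$\tau$. The right side is $O(\tau^{1/q'})$, which is a contradiction as
$\tau\to0$.
\end{proof}

\begin{prop}\label{PR:matrices}
Let $1<q<\infty$, let $A_1,\dots,A_m$ be distinct invertible matrices
satisfying \eqref{EQ:vector}, and put $w_i=|\det A_i|^{-1/q'}$. Then
$\|(w_i)\|_{\ell^s}\le C$ if $1/s=1/q-1/a>0$, and also if
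$1/s=1/q'-1/b>0$.
\end{prop}

\begin{proof}
By Fourier inversion and density, \eqref{EQ:vector} gives
\[
\Big|\sum_i\int F_i(\xi)\overline{G_i(A_i^T\xi)}\,d\xi\Big|
\le C\|(F_i)\|_{L^q(\ell^a)}\|(G_i)\|_{L^{q'}(\ell^b)}
\]
for all $F_i\in L^q$, $G_i\in L^{q'}$. Choose a point outside the kernels
of all $A_i^T-A_j^T$ and $A_i^{-T}-A_j^{-T}$, $i\ne j$. If $Q$ is a small
ball about it, then the sets $A_i^TQ$ are pairwise disjoint, and so are the
sets $A_i^{-T}Q$.

Let $\alpha_i,\beta_i\ge0$. The choice $F_i=\alpha_i1_Q$,
$G_i=\beta_iw_i1_{A_i^TQ}$ gives
\[
\sum_i\alpha_i\beta_iw_i\le C\|\alpha\|_{\ell^a}\|\beta\|_{\ell^{q'}}.
\]
The choice $F_i=\alpha_i|\det A_i|^{1/q}1_{A_i^{-T}Q}$, $G_i=\beta_i1_Q$
gives
\[
\sum_i\alpha_i\beta_iw_i\le C\|\alpha\|_{\ell^q}\|\beta\|_{\ell^b}.
\]
Both claims follow from the converse of H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:count}]
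Part (i) follows by applying Proposition \ref{PR:blow} (i), (iii) and
Proposition \ref{PR:matrices} to the finite subsets of $\calA_B$.

For (ii), write $\calA=\{A_1,A_2,\dots\}$ and $w_i=|\det A_i|^{-1/q'}$, so
that $(w_i)\in\ell^r$. Let $\Sigma_i$ be the slab
$\{2^{-i-1}<x_1<2^{-i}\}$. Choose $z_i\in\Sigma_i\cap B(0,1)$ and put
$L_i(x)=z_i+A_i(x-z_i)$. Let $Q_i$ be an open cube centred at $z_i$, with
sides parallel to the axes, such that
$Q_i\cup L_i(Q_i)\subset\Sigma_i\cap B(0,1)$. Set $\psi=L_i$ on $Q_i$ and
$\psi(x)=x$ elsewhere. With $f_i=1_{\Sigma_i}f$ and
$u_i=1_{Q_i}\cdot(f_i\circ L_i)$ we have
\[
\psi^*f=f-\sum_i1_{Q_i}f_i+\sum_iu_i .
\]
We use the Littlewood--Paley inequalities in the first variable and the
vector-valued M.~Riesz theorem \cite[Chapter IV]{St}. They state that
\begin{gather*}
\|(\widehat f_i)\|_{L^q(\ell^2)}\le C\|\widehat f\|_{L^q},\qquad
\Big\|\sum_i\widehat h_i\Big\|_{L^q}\le C\|(\widehat h_i)\|_{L^q(\ell^2)}
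\ \text{ if $h_i=1_{\Sigma_i}h_i$},\\
\|(\FT(1_{Q_i}h_i))\|_{L^q(\ell^2)}\le C\|(\widehat h_i)\|_{L^q(\ell^2)}.
\end{gather*}
These inequalities bound $\sum1_{Q_i}f_i$ in $\FT L^q$, and they give
$\|u_i\|_{\FT L^q}\le Cw_i\|f_i\|_{\FT L^q}$. Put $q_0=\min(q,2)$ and
$q_1=\max(q,2)$, so that $1/q_0=1/r+1/q_1$. Combining them with the
inequalities of Minkowski and H\"older, we get
\begin{align*}
\Big\|\sum_iu_i\Big\|_{\FT L^q}
&\le C\big\|(\|u_i\|_{\FT L^q})\big\|_{\ell^{q_0}}\\
&\le C\|(w_i)\|_{\ell^r}\big\|(\|f_i\|_{\FT L^q})\big\|_{\ell^{q_1}}
\le C\|(w_i)\|_{\ell^r}\|f\|_{\FT L^q}.
\end{align*}
Thus $\psi^*$ is bounded on $\FT L^q$. The function $\psi^*f-f$ vanishes
outside $B(0,1)$ and depends only on the values of $f$ in this ball. Hence
$\psi^*$ is also bounded on $M^{p,q}$ and $W^{p,q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:infty}]
(i) Suppose that the claim fails for some $M$. Since $\psi$ is proper, we
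can choose $x_1,x_2,\dots$ inductively so that the separation conditions of
Proposition \ref{PR:blow} (ii) hold and the matrices $A_i=D\psi(x_i)$ are
distinct, with $|\det A_i|\le M$. Proposition \ref{PR:matrices} gives
$m^{1/s}M^{-1/q'}\le C$ for every $m$, where $1/s=|1/p-1/q|>0$. This is
impossible.

(ii) Let $\psi^*$ be bounded on $M^{p,2}$. The same two propositions with
$m=1$ give
\begin{equation}\label{EQ:jac}
\inf|\det D\psi|>0.
\end{equation}
So either $\psi$ is a proper local diffeomorphism, or $(D\psi)^{-1}$ is
bounded. In both cases Hadamard's global inverse function theorem shows
that $\psi$ is a diffeomorphism of $\Rn$, and in particular proper. By (i),
the continuous function $D\psi$ takes finitely many values outside a ball.
Hence $\psi$ is affine near infinity.

Conversely, let $\psi$ be a diffeomorphism which is affine near infinity.
Let $\chi\in C_0^\infty$ equal $1$ on a sufficiently large ball. Then
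$(1-\chi)\psi^*f$ is a sum of at most two terms $\chi_j\cdot(f\circ L_j)$,
where $L_j$ is affine and invertible and $\chi_j$ is smooth and bounded
together with all derivatives. These terms are bounded in $M^{p,2}$. If
$\widetilde\chi\in C_0^\infty$ equals $1$ on $\psi(\supp\chi)$, then also
\[
\|\chi\psi^*f\|_{M^{p,2}}\le C\|\chi\psi^*f\|_{L^2}
\le C\|\widetilde\chi f\|_{L^2}\le C\|f\|_{M^{p,2}}.
\]

(iii) If both operators are bounded, then \eqref{EQ:jac} for $\psi^{-1}$
shows that $\det D\psi$ is bounded, so (ii) applies. The converse follows
from (ii) for $\psi$ and $\psi^{-1}$.
\end{proof}

Two more propositions are needed for Theorem \ref{TH:main}. The first one
produces an affine piece. Averaging over additive quadruples appears in
this subject in \cite{Le12}, and the second half of the proof is a local
form of the majority argument of \cite{BLR}.

\begin{prop}\label{PR:additive}
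Let $F\subset\Rn$ be bounded and measurable, and let $\phi:F\to\Rn$ be
bounded and measurable. Let $v_\lambda\in L^2$, $\lambda\in\Rn$, be
uniformly bounded in $\FT L^s\cap\FT L^\infty$ for some $1\le s<2$. If
\[
I(\lambda)=\int_Fv_\lambda(x)e(-\lambda\cdot\phi(x))\,dx
\]
has a nonzero mean, then $\phi$ is affine on a subset of $F$ of positive
measure.
\end{prop}

\begin{proof}
We may increase $s$, so assume that $2<s'\le4$. Put
$u_\lambda=1_Fe(\lambda\cdot\phi)$. Since
$\|\widehat u_\lambda\|_{L^2}=|F|^{1/2}$, there is $\theta\in(0,1]$ such
that
\[
|I(\lambda)|\le C\|\widehat u_\lambda\|_{L^{s'}}
\le C\|\widehat u_\lambda\|_{L^4}^\theta.
\]
We have $\|\widehat u_\lambda\|_{L^4}^4=\|u_\lambda*u_\lambda\|_{L^2}^2$.
By \eqref{EQ:mean}, the mean of this quantity is the measure of the set of
$(x,y,z)\in F^3$ such that
\begin{equation}\label{EQ:quad}
y+z-x\in F,\qquad \phi(y)+\phi(z)=\phi(x)+\phi(y+z-x).
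\end{equation}
By Jensen's inequality this measure is positive. Fix $x$ for which the set
$S$ of pairs $(y,z)\in F^2$ satisfying \eqref{EQ:quad} has positive
measure, and let $(y_0,z_0)$ be a density point of $S$. Given $\eta>0$,
choose $\rho>0$ so that $S$ contains all of
$B(y_0,2\rho)\times B(z_0,2\rho)$ except a set of measure
$\eta\rho^{2n}$.

Let $|h|\le\rho$. For all $(y,z)\in B(y_0,\rho)\times B(z_0,\rho)$ outside
a set of measure $2\eta\rho^{2n}$, both $(y+h,z)$ and $(y,z+h)$ belong to
$S$. For such pairs
\[
\phi(y+h)-\phi(y)=\phi(z+h)-\phi(z).
\]
Fixing a suitable $z$, we obtain a vector $\gamma(h)$ such that
\begin{equation}\label{EQ:gamma}
y,\,y+h\in F,\qquad\phi(y+h)-\phi(y)=\gamma(h)
\end{equation}
for all $y\in B(y_0,\rho)$ outside a set of measure $C_n\eta\rho^n$.

Take $\eta$ small in terms of $n$, and let $|h|,|k|\le\rho/2$. Then there
is $y\in B(y_0,\rho/2)$ such that \eqref{EQ:gamma} holds for the three
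pairs $(y,h)$, $(y+h,k)$ and $(y,h+k)$. Hence
$\gamma(h+k)=\gamma(h)+\gamma(k)$. As $\gamma$ is bounded, it follows that
$\gamma(h)=Ah$ near $0$ for some matrix $A$. By Fubini's theorem there is
$y$ such that $\phi(y+h)=\phi(y)+Ah$ for a set of $h$ of positive measure.
\end{proof}

The second proposition is the theorem of Lebedev and Olevskii on idempotent
multipliers \cite{LO94b}. We include a proof of the local form that we use.

\begin{prop}\label{PR:idem}
Let $1<q<\infty$, $q\ne2$, and let $E\subset\Rn$ be measurable. Assume that
for every ball $B$ there is $C$ such that
\begin{equation}\label{EQ:idem}
\Big|\int_Ef\overline g\,dx\Big|\le C\|f\|_{\FT L^q}\|g\|_{\FT L^{q'}},
\qquad f,g\in C_0^\infty(B).
\end{equation}
Then $E$ differs from an open set by a null set.
\end{prop}

\begin{proof}
By symmetry we may assume that $q<2$. Let $U$ be the union of all open
balls contained in $E$ up to a null set. Then $|U\setminus E|=0$. Suppose
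that $|E\setminus U|>0$. Let $F$ be the set of density points of
$E\setminus U$ which belong to $E\setminus U$, and let $G$ be the set of
density points of $\Rn\setminus E$. Both sets have density one at each of
their points, and $F\subset\overline G$. Fix an open ball $B$ meeting $F$.

We claim that for all $m$ and $J\subset\{1,\dots,m\}$ there is a
progression $x+jh\in B$, $1\le j\le m$, with $h\ne0$, whose $j$-th term
lies in $G$ for $j\in J$ and in $F$ otherwise. For $J=\emptyset$, take
$x\in F\cap B$; then most small $h$ will do. Suppose that $(x,h)$ works for
$J$, and let $k\notin J$. For small $\rho$ choose $z\in G$ within $\rho$ of
$x+kh$. Consider the progressions $z+(j-k)h'$ with $|h'-h|<\rho$. For
$j\ne k$ the $j$-th term is within $m\rho$ of $x+jh$. By density, it lies
in the required set for all $h'$ outside a set of measure $o(\rho^n)$. So
some $h'\ne0$ works for $J\cup\{k\}$, and the claim follows by induction.

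Fix $\eta\in C_0^\infty$ with $\|\eta\|_{L^2}=1$, and apply
\eqref{EQ:idem} to
\[
f=\sum_j\alpha_j\eta\Big(\frac{\cdot-x-jh}\delta\Big),\qquad
g=\sum_j\beta_j\eta\Big(\frac{\cdot-x-jh}\delta\Big).
\]
Put $P_\alpha(t)=\sum\alpha_je(-jt)$. As $\delta\to0$ we have
$\delta^{-n}\int_Ef\overline g\to\sum_{j\notin J}\alpha_j\overline{\beta_j}$.
By the Riemann--Lebesgue lemma,
\[
\delta^{-n/q'}\|f\|_{\FT L^q}
=\|\widehat\eta(\xi)P_\alpha(h\cdot\xi/\delta)\|_{L^q}
\to\|\widehat\eta\|_{L^q}\|P_\alpha\|_{L^q(0,1)},
\]
and similarly for $g$. Since $J$ is arbitrary, we conclude that
\[
\sum_j|\alpha_j\beta_j|\le C\|P_\alpha\|_{L^q(0,1)}\|P_\beta\|_{L^{q'}(0,1)}
\]
for real $\alpha_j,\beta_j$, with $C$ independent of $m$. Take
$\alpha_j=1$ and let $\beta_j$ be random signs. The estimate for the
Dirichlet kernel and Khintchine's inequality give $m\le Cm^{1-1/q}m^{1/2}$,
which fails for large $m$.
\end{proof}

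\begin{proof}[Proof of Theorem \ref{TH:main}]
For an affine map $L$ let $E_L=\{x:\psi(x)=L(x)\}$. Two such sets meet in a
null set, so only countably many have positive measure. Let $R$ be the
complement of the union of those which do. Then $\psi$ is affine on no
subset of $R$ of positive measure.

\emph{Step 1: the sets $E_L$.} Let $|E_L|>0$. Apply \eqref{EQ:loc} to
$f(y)e(\lambda\cdot y)$ and $g(x)e(\lambda\cdot L(x))$, whose norms do not
depend on $\lambda$. Taking the mean and using \eqref{EQ:mean}, we get
\begin{equation}\label{EQ:piece}
\Big|\int_{E_L}f(L(x))\overline{g(x)}\,dx\Big|
\le C_B\|f\|_{\FT L^q}\|g\|_{\FT L^{q'}},\qquad f,g\in C_0^\infty(B).
\end{equation}
If $q>1$, then $L$ is invertible, by Proposition \ref{PR:blow} (iii) at a
density point of $E_L$ lying in $E_L$. So \eqref{EQ:idem} holds for $E_L$.
For $1<q<\infty$, Proposition \ref{PR:idem} now gives
$|E_L\setminus\Omega|=0$.

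Next let $\chi\in C_0^\infty$ and $h\in\calS$. If $q=\infty$, use
\eqref{EQ:idem} with $f=\chi h$ and with $g=1$ on $\supp\chi$. If $q=1$,
use \eqref{EQ:piece} with $g=\overline{\chi h}$ and with $f=1$ on
$L(\supp\chi)$. In both cases
$|\int\chi1_{E_L}h|\le C\|\widehat h\|_{L^\infty}$, so
$\chi1_{E_L}\in\FT L^1$. Thus $1_{E_L}$ agrees almost everywhere with a
continuous function, and $E_L$ has full measure.

This proves (iii), and shows in all cases that almost every point outside
$R$ belongs to $\Omega$.

\emph{Step 2: $q<2$.} Suppose that $|R|>0$. Choose $F\subset R$ of positive
measure with $F$ and $\psi(F)$ bounded. Let $f,g\in C_0^\infty$ equal $1$
on $\psi(F)$ and on $F$, respectively, and put
\[
v_\lambda=g\cdot(f\circ\psi)\,e(\lambda\cdot\psi).
\]
This family is bounded in $L^1$. By \eqref{EQ:loc} and duality it is
bounded in $\FT L^q$. Moreover,
$\int_Fv_\lambda e(-\lambda\cdot\psi)=|F|$. By Proposition
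\ref{PR:additive}, $\psi$ is affine on a subset of $F$ of positive measure.
This is a contradiction, and (i) follows.

\emph{Step 3: $q>2$ and $\psi$ is injective on $E$.} Suppose that
$|E\cap R|>0$. By Lusin's theorem there is a compact set $F\subset E\cap R$
of positive measure on which $\psi$ is continuous. Let $F'=\psi(F)$, and
let $\phi:F'\to F$ be the continuous inverse. Take $f,g\in C_0^\infty$
equal to $1$ on $F'$ and on $F$, respectively. Define measures
$\sigma_\lambda$ by
\[
\int h\,d\sigma_\lambda=\int(fh)(\psi(x))\,g(x)e(\lambda\cdot x)\,dx.
\]
Their total variations are uniformly bounded. By \eqref{EQ:loc} and
duality, so are their norms in $\FT L^{q'}$. As $q'<2$, each
$\sigma_\lambda$ has a density $v_\lambda\in L^2$, and
\[
\int_{F'}v_\lambda(y)e(-\lambda\cdot\phi(y))\,dy
=\int_{\psi^{-1}(F')}g(x)\,e\big(\lambda\cdot(x-\phi(\psi(x)))\big)\,dx.
\]
On $\psi^{-1}(F')$, the equality $x=\phi(\psi(x))$ holds exactly when
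$x\in F$. So the last integral has mean $|F|>0$. By Proposition
\ref{PR:additive}, $\phi$ agrees with an affine map $L$ on a set
$G\subset F'$ of positive measure. A singular affine map is injective on no
set of positive measure, by Fubini's theorem, so $L$ is invertible. Hence
$\psi=L^{-1}$ on the set $L(G)\subset R$, which has positive measure. This
is a contradiction.

\emph{Step 4: $q>2$ and $\psi$ is approximately differentiable on $E$.} If
$|E\cap R|>0$, then $\psi$ agrees with a $C^1$ map $\Phi$ on a set
$F\subset E\cap R$ of positive measure. At a density point $x\in F$ we have
$D\Phi(x)=D\psi(x)$, which is invertible by Proposition \ref{PR:blow}
(iii). Hence $\psi$ is injective on the intersection of $F$ with a small
ball about $x$. This contradicts Step 3 and completes the proof of (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:diff}]
By Theorem \ref{TH:main}, $\psi$ agrees almost everywhere on some cube with
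an affine map $L$, and we are done if $q\in\{1,\infty\}$. Otherwise $D\psi$
takes countably many values, by Theorem \ref{TH:count}. Almost every line
parallel to a given coordinate axis misses the exceptional set. Along such
a line, the derivative of each component of $\psi$ has countable range, so
it is constant by Darboux's theorem. Thus $\psi$ is affine on almost every
such line. By Fubini's theorem, the almost everywhere equality $\psi=L$
extends from the cube to $\Rn$, one coordinate at a time.
\end{proof}

\begin{rem}
Let $E$ be bounded and measurable, $v\ne0$, and $\psi(x)=x+1_E(x)v$. Then
$\psi^*f=f+1_E\cdot(f(\cdot+v)-f)$. By \eqref{EQ:piece}, $\psi^*$ is bounded
on $\FT L^q$ if and only if $1_E$ is a Fourier multiplier on $L^q$. A full
description of the admissible pieces in Theorem \ref{TH:main} would
therefore include a description of all compactly supported idempotent
multipliers.
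\end{rem}

\section{Maps of the circle, and the counterexamples}

Let $\calH$ be the set of continuous maps $\phi:\R\to\R$ with
$\phi(x+1)=\phi(x)+1$. For $\phi\in\calH$ and $\xi-t\in\Z$ put
\[
a_\phi(\xi,t)=\int_0^1e(t\phi(x)-\xi x)\,dx .
\]
The Poisson summation formula gives
\begin{equation}\label{EQ:poisson}
\widehat{\phi^*f}(\xi)=\sum_{t\in\xi+\Z}a_\phi(\xi,t)\widehat f(t),
\qquad f\in\calS(\R).
\end{equation}
Let $[\phi]_q$ be the supremum over $\theta\in\R$ of the norm of the matrix
$a_\phi$ on $\ell^q(\theta+\Z)$, computed on finitely supported sequences.
By \eqref{EQ:poisson}, the norm of $\phi^*$ on $\FT L^q(\R)$ is at most
$[\phi]_q$. By Fatou's lemma, $[\phi]_q$ is lower semicontinuous under
uniform convergence.

If $Z\in\calH$ is Lipschitz, then the expansion
$e(tZ(y))=\sum_{s\in t+\Z}a_Z(s,t)e(sy)$ converges absolutely. Hence
\begin{equation}\label{EQ:product}
a_{Z\circ\phi}(\xi,t)=\sum_{s\in\xi+\Z}a_\phi(\xi,s)a_Z(s,t),\qquad
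[Z\circ\phi]_q\le[Z]_q[\phi]_q .
\end{equation}

For an odd integer $K\ge3$ let $c=(K+1)/(2K)$, and define $\zeta\in\calH$ by
\[
\zeta(x)=Kx\ \text{ on }[0,c],\qquad \zeta(x)=K+1-Kx\ \text{ on }[c,1].
\]
For a positive integer $N$ put $Z_{K,N}(x)=\zeta(Nx)/N$. This map has
slopes $\pm K$, and
\begin{equation}\label{EQ:close}
0\le Z_{K,N}(x)-x\le K/(2N).
\end{equation}
The entry $a_{Z_{K,N}}(\xi,t)$ equals $a_\zeta(\xi/N,t/N)$ if
$\xi-t\in N\Z$, and is zero otherwise. Thus $[Z_{K,N}]_q\le[\zeta]_q$.

The construction rests on the fact that these maps are almost contractions
for $q\ge2$.

\begin{prop}\label{PR:tent}
If $2\le q<\infty$, then $[Z_{K,N}]_q\le1+C_qK^{-1/2}$.
\end{prop}

\begin{proof}
It suffices to consider $\zeta$. Modulo $1$, its two branches together wind
exactly $K$ times round the circle, at speed $K$. So $\zeta$ preserves
Lebesgue measure on $\R/\Z$, and $[\zeta]_2=1$ by Parseval's formula.

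Write $a_\zeta=a_++a_-$, where
\begin{align*}
a_+(\xi,t)&=\int_0^ce((Kt-\xi)x)\,dx,\\
a_-(\xi,t)&=e((K+1)t)\int_c^1e(-(Kt+\xi)x)\,dx .
\end{align*}
Call an entry of $a_\pm$ \emph{central} if $|Kt\mp\xi|<K/2$. Let $a^0$ be
the sum of the central parts of $a_+$ and $a_-$, and let
$a^1=a_\zeta-a^0$. Each row of $a_\pm$ has at most one central entry, so
\begin{equation}\label{EQ:central}
\sum_t|a^0(\xi,t)|\le c+(1-c)=1 .
\end{equation}

Evaluating the integrals, we see that $a^1$ is a sum of four matrices of
the form
\[
u(\xi)v(t)\,\frac{1_{\{|Kt\mp\xi|\ge K/2\}}}{2\pi(Kt\mp\xi)},
\qquad |u|=|v|=1 .
\]
Restrict $\xi$ to one of the $K$ cosets of $K\Z$ in $\theta+\Z$. Up to a
translation and a reflection, the fraction then becomes $(2\pi K)^{-1}$
times the convolution kernel
$(l+\alpha)^{-1}1_{\{|l+\alpha|\ge1/2\}}$, $l\in\Z$, with $|\alpha|\le1/2$.
This kernel differs from that of the discrete Hilbert transform by a
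sequence of uniformly bounded $\ell^1$ norm. Summing $q$-th powers over the
$K$ cosets, we obtain
\[
\|a^1\|_{\ell^q\to\ell^q}\le C_qK^{1/q-1}\le C_qK^{-1/2}.
\]
In particular, $\|a^0\|_{\ell^2\to\ell^2}\le1+CK^{-1/2}$. By
\eqref{EQ:central} and the Riesz--Thorin theorem, the same bound holds for
$a^0$ on $\ell^q$. The proof is complete.
\end{proof}

For $q=\infty$ the row sums of $a_\zeta$ may diverge logarithmically, so we
work with partial row sums. Put
\[
\rho_W(\phi)=\sup\Big\{\sum_{t\in S}|a_\phi(\xi,t)|:\ \xi\in\R,\
S\subset\xi+\Z,\ \#S\le W\Big\}.
\]
Then $[\phi]_\infty=\sup_W\rho_W(\phi)$.

\begin{prop}\label{PR:rows}
Let $\phi\in\calH$. Assume that $[0,1]$ is a union of $P$ intervals on each
of which $\phi$ is affine with slope $\pm\Lambda$, where $\Lambda\ge1$. If
$N\ge K$ and $W\ge2$, then
\[
\rho_W(Z_{K,N}\circ\phi)\le\rho_{6N}(\phi)+CPK^{-1}\log^2(NW),
\]
where $C$ is an absolute constant.
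\end{prop}

\begin{proof}
Write $Z=Z_{K,N}$, and fix $\xi$ and $S$ as in the definition of $\rho_W$.
For $s\in\xi+\Z$ put $\sigma(s)=\sum_{t\in S}|a_Z(s,t)|$. By
\eqref{EQ:product} it suffices to estimate
$\sum_s|a_\phi(\xi,s)|\sigma(s)$. Integration over the $P$ intervals gives
\begin{equation}\label{EQ:crude}
|a_\phi(\xi,s)|\le\frac{2P}{1+d(s)},\qquad
d(s)=\min_\pm|s\mp\xi/\Lambda| .
\end{equation}

We need three facts about $\sigma$. First, each column of $a_Z$ has
$\ell^2$ norm one, so $\|\sigma\|_{\ell^2}\le W$.

Second, the non-central entries in a row of $a_\pm$ are bounded by the
reciprocals of terms of a progression with step $K$, and these terms have
modulus at least $K/2$. Hence
\[
\sigma(s)\le\nu(s)+CK^{-1}\log W,\qquad
\nu(s)=\sum_t|a^0(s/N,t)|\le1 .
\]

Third, if $t\in\tau+\Z$, then $Kt\mp\tau\in(K\mp1)\tau+K\Z$. Taking
$\tau=s/N$, we get
\[
\nu(s)\le\sum_\pm\frac2{1+K\dist(\kappa_\pm s,\Z)},\qquad
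\kappa_\pm=\frac{K\mp1}{KN}\in\Big[\frac1{2N},\frac2N\Big].
\]
Among $N$ consecutive values of $s$, at most $CN/K$ have
$K\dist(\kappa_\pm s,\Z)$ in a given interval of length one. Therefore
\begin{equation}\label{EQ:average}
\sum\nu(s)\le CNK^{-1}\log K
\quad\text{over any $N$ consecutive values of $s$.}
\end{equation}

Now put $U=(NW)^2$. By \eqref{EQ:crude} and the Cauchy--Schwarz inequality,
the terms with $d(s)>U$ contribute at most $CPU^{-1/2}W\le CP/K$. In the
range $d(s)\le U$, the summand $CK^{-1}\log W$ in the bound for $\sigma$
contributes at most $CPK^{-1}\log W\log U$.

It remains to consider $\nu$. There are at most $6N$ values of $s$ with
$d(s)\le N$. Since $\nu\le1$, they contribute at most $\rho_{6N}(\phi)$.
For each $m\ge1$, the values with $mN<d(s)\le(m+1)N$ lie in four blocks of
$N$ consecutive values. By \eqref{EQ:crude} and \eqref{EQ:average}, the
range $N<d(s)\le U$ contributes at most
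\[
C\sum_{1\le m\le U}\frac P{mN}\cdot\frac{N\log K}K
\le CPK^{-1}\log K\log U .
\]
Adding these estimates gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:example}]
Let $K_k\ge3$ be odd integers and let $N_k$ be positive integers, to be
chosen below. Put $\psi_0(x)=x$ and
\[
\psi_k=Z_{K_k,N_k}\circ\psi_{k-1},\qquad
\ep_k=K_k/N_k,\qquad \Lambda_k=K_1\cdots K_k .
\]
Then $\psi_k$ is piecewise affine with slopes $\pm\Lambda_k$. Let $P_k$ be
the number of its pieces in $[0,1]$. We shall arrange that
\begin{equation}\label{EQ:conditions}
\sum_kK_k^{-1/2}<\infty,\qquad \ep_{k+1}\le\ep_k/2,\qquad
P_k\ep_{k+1}\le1 .
\end{equation}
By \eqref{EQ:close}, the maps $\psi_k$ then converge uniformly to some
$\phi\in\calH$, and $0\le\phi-\psi_k\le\ep_{k+1}$. By \eqref{EQ:product}
and Proposition \ref{PR:tent},
\[
[\phi]_q\le\prod_k(1+C_qK_k^{-1/2})<\infty,\qquad 2\le q<\infty .
\]
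If $L$ is affine with slope $A$, then for large $k$
\[
|\{x\in[0,1]:\phi(x)=L(x)\}|
\le|\{x\in[0,1]:|\psi_k(x)-L(x)|\le\ep_{k+1}\}|
\le\frac{2P_k\ep_{k+1}}{\Lambda_k-|A|},
\]
and this tends to $0$. Since $\phi(x)-x$ is periodic, $\phi$ is affine on no
set of positive measure.

Define $\psi(x)=(\phi(x_1),x_2,\dots,x_n)$. By Fubini's theorem, $\psi$ is
affine on no set of positive measure. Also
\begin{equation}\label{EQ:modulus}
|\psi(x)-\psi(y)|\le3\Lambda_k|x-y|\qquad\text{if }\ep_{k+1}<|x-y|\le\ep_k .
\end{equation}
Applying \eqref{EQ:poisson} in the first variable, we see that $\psi^*$ is
bounded on $\FT L^q(\Rn)$ whenever $[\phi]_q<\infty$. It is then bounded on
every $W^{p,q}$ as well. Indeed, $\psi(x)-x$ is bounded. So, given a real
window $\varphi\in C_0^\infty$, there is a real
$\widetilde\varphi\in C_0^\infty$ such that
\[
\varphi(\cdot-x)\psi^*f=\varphi(\cdot-x)\psi^*(\widetilde\varphi(\cdot-x)f)
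\]
for all $x$. This gives
$\|V_\varphi\psi^*f(x,\cdot)\|_{L^q}\le
C\|V_{\widetilde\varphi}f(x,\cdot)\|_{L^q}$, and we take $L^p$ norms in
$x$.

(i) Take $K_k=3^k$. Choose the $N_k$ successively so large that
\eqref{EQ:conditions} holds and $\omega(t)\ge3\Lambda_kt$ for
$0<t\le\ep_k$. Then \eqref{EQ:modulus} gives the required modulus of
continuity.

(ii) Take
\[
K_1=3,\qquad N_k=K_k^{k+1},\qquad K_{k+1}=N_k^3 .
\]
Then $\ep_k=K_k^{-k}$, and by induction $\Lambda_k\le K_k^2=\ep_k^{-2/k}$.
When we pass from $\psi_{k-1}$ to $\psi_k$, a piece of length $l$ is cut
into at most $2N_k\Lambda_{k-1}l+3$ pieces. Hence
$P_k\le3P_{k-1}+2N_k\Lambda_{k-1}$, and by induction $P_k\le N_k^2$. So
\eqref{EQ:conditions} holds. The right side of \eqref{EQ:modulus} is at
most $3|x-y|^{1-2/k}$, which gives H\"older continuity of every order less
than one.

Finally, Proposition \ref{PR:rows} gives, for $k\ge2$,
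\begin{align*}
\rho_{6N_{k+1}}(\psi_k)-\rho_{6N_k}(\psi_{k-1})
&\le CP_{k-1}K_k^{-1}\log^2(6N_kN_{k+1})\\
&\le Ck^4N_{k-1}^{-1}\log^2N_{k-1}.
\end{align*}
These bounds are summable, so $M=\sup_k\rho_{6N_{k+1}}(\psi_k)<\infty$. For
fixed $\xi$ and a fixed finite set $S\subset\xi+\Z$, we let $k\to\infty$
and obtain $\sum_{t\in S}|a_\phi(\xi,t)|\le M$. Thus $[\phi]_\infty\le M$,
and the proof is complete.
\end{proof}

\begin{rem}
Taking $\theta=0$, we see that the maps $\phi$ are also counterexamples on
the spaces $\FT\ell^q$ of the circle.

If $\psi$ is replaced by the identity outside $Q=[0,1]^n$, the operator
becomes $f+1_Q\cdot(\psi^*f-f)$. This operator is globally bounded on
$M^{p,q}$ for all $1\le p\le\infty$ and $2\le q<\infty$, while the map is
affine on no subset of $Q$ of positive measure. For $n=1$ the modified map
is continuous, because $\phi$ fixes the integers.
\end{rem}

\end{document}
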